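# Long-range scattering on graphene and other lattices: matrix-valued $C^2$ perturbations and failure of completeness at band crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove asymptotic completeness on graphene for long-range perturbations of the potentials on the two sublattices and of the hopping amplitudes. The long-range part may decay arbitrarily slowly, and only its second differences are restricted. One invertible time-independent modifier serves for all energies and both time directions. The theorem holds on every periodic lattice away from critical and multiple energies. We show that its decay exponent is sharp on graphene. We also show that completeness can fail on a whole interval of band-crossing energies, even for a smooth scalar potential, both on graphite and for a periodic Schrödinger operator in $\mathbb R^3$.

## 1. Introduction

Let $\mathcal H=\ell^2(\mathbb Z^d;\mathbb C^n)$, and let $H_0=h(D)$ be the Fourier multiplier by a smooth Hermitian matrix function $h$ on $\mathbb T^d$. Graphene is the case $d=n=2$ with
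$$h=\begin{pmatrix}0&\bar\alpha\\ \alpha&0\end{pmatrix},\qquad \alpha(\xi)=-(1+e^{i\xi_1}+e^{i\xi_2}).$$
Write $T_ku(x)=u(x+k)$, and write $\tilde\partial$ for finite differences. We denote spectral projections by $E_H(\cdot)$ and the continuous subspace by $\mathcal H_c(H)$.

Following [T3], call $E\in\operatorname{spec}H_0$ *regular* if, near each of its points $(\xi_0,E)$, the set $\{(\xi,E'):E'\in\operatorname{spec}h(\xi)\}$ is the graph of a smooth function $\lambda$ with $\nabla\lambda(\xi_0)\ne0$. Call $E$ *simple* if it is not a multiple eigenvalue of any $h(\xi)$.

### Previous results

Short-range scattering on periodic graphs is treated in [PR]. For $n=1$, Nakamura [N] constructed modified wave operators and Tadano [T1] proved completeness.

For graphene, Tadano [T2] proved existence and completeness on each $\Gamma\Subset(-3,3)\setminus\{0,\pm1\}$, with a Fredholm modifier depending on $\Gamma$. The strongest result I know is his extension [T3] to general $h$ and relatively compact sets of regular energies. In both papers the long-range part is a scalar potential, the same on all sublattices, satisfying
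$$|\tilde\partial^\beta V^L(x)|\le C_\beta\langle x\rangle^{-\rho-|\beta|}\quad\text{for all }\beta\text{ and some }\rho>0.\tag{1}$$

For certain long-range changes of the edge weights of graphene, a limiting absorption principle is proved in [AEGJ]. For continuous periodic operators, Gérard and Nier [GN] proved short-range completeness and constructed long-range modified wave operators. Theories requiring only two derivatives exist for scalar operators on $\mathbb R^d$ [H, DG, IS].

### New results

Let $H=H_0+V$, where $V=\sum_kV_k(x)T_k$ is self-adjoint, the sum is finite, and the $V_k(x)$ are $n\times n$ matrices.

**Assumption (A).** $V_k=V_k^L+V_k^S$, where $V_k^L(x)\to0$ as $|x|\to\infty$ and
$$\sum_{R\ge1}R\sup_{|x|\ge R,\ |\beta|=2}|\tilde\partial^\beta V_k^L(x)|<\infty,\qquad \sum_{R\ge1}\sup_{|x|\ge R}|V_k^S(x)|<\infty .$$

This allows decay like $1/\log\log|x|$. It also holds whenever $V_k\to0$ and $\tilde\partial V_k=O(|x|^{-3/2-\varepsilon})$, as one sees by mollifying at scale $|x|^{1/2}$ on dyadic shells.

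Let $\mathcal R$ be the open set of simple regular energies. If all $V_k^L$ are scalar, let $\mathcal R$ be the set of all regular energies.

**Theorem 1.** Assume (A).

(a) Up to a countable set, $\mathcal R$ is a disjoint union of open intervals $I_j$ with the following property. For the real Hamilton–Jacobi phases $S_j(t,\xi)$ constructed in Lemma 4, the limits
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}\sum_je^{-iS_j(t,D)}E_{H_0}(I_j)$$
exist, and
$$HW_\pm=W_\pm H_0,\qquad W_\pm^*W_\pm=E_{H_0}(\mathcal R),\qquad \operatorname{Ran}W_\pm=E_H(\mathcal R)\mathcal H_c(H).$$
In particular $H$ has no singular continuous spectrum in $\mathcal R$.

(b) There is a bounded, boundedly invertible operator $J$, given in terms of the $S_j$ by (14), such that for both signs
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}Je^{-itH_0}E_{H_0}(\mathcal R).$$

For graphene, $\mathcal R=(-3,3)\setminus\{0,\pm1\}$. Thus **$e^{itH}Je^{-itH_0}$ converges on all of $\mathcal H$ to a unitary map onto $\mathcal H_c(H)$.** Theorem 1 gives the conclusions of the main theorems of [T2, T3] under weaker hypotheses, with a different modifier. It covers the potential $\operatorname{diag}(\langle x\rangle^{-1},-\langle x\rangle^{-1})$, which [T2] explicitly excludes.

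For the negative results we use a broad definition. A *modified wave operator* is any strong limit of $e^{itH}U_0(t)$ as $t\to+\infty$, where $U_0(t)$ is uniformly bounded and $[T,U_0(t)]\to0$ strongly for every lattice translation $T$. This includes all Fourier multiplier modifiers. It also includes $U_0(t)=Je^{-itH_0}E^{ac}_{H_0}(\Gamma)$ whenever the commutators $[J,T]$ are compact, as they are for Isozaki–Kitada modifiers.

**Theorem 2.** For each $\varepsilon\in(0,\frac12)$ there is a real scalar potential on graphene with
$$V=O(|x|^{-1+2\varepsilon}),\qquad\tilde\partial V=O(|x|^{-3/2+\varepsilon}),\qquad\tilde\partial^2V=O(|x|^{-2}),$$
for which some nonzero $\psi\in\mathcal H_c(H)$ is orthogonal to the range of every modified wave operator.

**Theorem 3.** Let $H_0$ be one of the following operators.

1. Graphite: $h(\xi)-2\cos\xi_3$ on $\ell^2(\mathbb Z^3;\mathbb C^2)$, with $h$ as for graphene. Put $\mathcal C=[-2,2]$.
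2. $-\Delta+Q(x_1,x_2)$ on $L^2(\mathbb R^3)$, where $Q$ is a honeycomb potential with a Dirac point at energy $E_*$, as specified in §7.2. Put $\mathcal C=[E_*,\infty)$.

There is a smooth real scalar potential $V$ on $\mathbb R^3$ with
$$|\partial^\beta V(x)|\le C_\beta\big(\langle x\rangle^{-1}\log^2(2+|x|)\big)^{1+|\beta|}\quad\text{for all }\beta,$$
such that $H=H_0+V$ has a reducing subspace orthogonal to the range of every modified wave operator. On this subspace, $H$ is purely absolutely continuous with spectrum $\mathcal C$.

This potential satisfies (1) for every $\rho<1$. Hence the theorem of [T3] does not extend to crossing energies, and long-range completeness is false for general periodic Schrödinger operators. On graphite, completeness holds outside $[-2,2]$ by Theorem 1, and can fail on every subinterval of $[-2,2]$. The endpoint $\rho=1$ at crossings is not decided here.

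The reduction to time-decaying perturbations, mollification at scale $\sqrt t$, and comparison with a linearized evolution follow ideas in [DG, Chapters 3–4]. Section 4 adapts the propagation estimates of Sigal–Soffer and Graf, also presented in [DG]. The counterexamples are inspired by Yafaev's additional scattering channels [Y]; Theorem 2 transfers his mechanism to graphene.

## 2. Preliminaries

Until §5 we take $t\ge t_0$, with $t_0$ large. The letter $g$ denotes a positive, nonincreasing, integrable function of $t$, which may change from line to line. Note that $tg(t)\to0$.

### 2.1. Symbols

For $b(x,\xi)=\sum_kb_k(x)e^{ik\cdot\xi}$ on $\mathbb R^d\times\mathbb T^d$, put
$$b^wu(x)=\sum_kb_k(x+k/2)u(x+k).$$
Write $b\in\Sigma(m)$ if
$$|\partial_t^j\partial_x^\alpha\partial_\xi^\beta b|\le C_{j\alpha\beta}\,m\,t^{(|\beta|-|\alpha|-j)/2}\quad\text{for all }j,\alpha,\beta .$$
Here $m=m(t)$ or $m=m(t)\Lambda^k$, where $\Lambda\ge1$ is uniformly Lipschitz in $(x/\sqrt t,\sqrt t\,\xi)$. Put $\{b,c\}=b_\xi\cdot c_x-b_x\cdot c_\xi$. We use three facts.

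**(C1)** If $b\in\Sigma(m(t))$, then $\|b^w\|\le Cm(t)$.

**(C2)** We have $b^wc^w=(b\#c)^w$. Suppose that for all $|\alpha|+|\beta|=N$ we have $\partial_x^\alpha\partial_\xi^\beta b\in\Sigma(m')$ and $\partial_\xi^\alpha\partial_x^\beta c\in\Sigma(m'')$, with weights depending on $\alpha,\beta$ and satisfying $m'm''\le m$. If $N=1$, then $b\#c-bc\in\Sigma(m)$. If $N=2$, then $b\#c-bc-\frac1{2i}\{b,c\}\in\Sigma(m)$.

**(C3)** If $X_t,X_x\in\Sigma(1)$ and $X_\xi\in\Sigma(t)$, then $b\mapsto b(t,X(t,x,\xi),\xi)$ preserves $\Sigma(m(t))$.

Fact (C3) is the chain rule. On $L^2(\mathbb R^d)$, after dilation by $\sqrt t$, (C1) and (C2) are the Calderón–Vaillancourt theorem and the Weyl composition formula with Taylor remainder [Z, Theorems 4.17, 4.18, 4.23]. They transfer to the lattice because the Weyl operator on $\mathbb R^d$ acts on each coset of $\mathbb Z^d$ by the formula above, with matrix entries continuous in the coset.

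Call $b$ *tame* if $\partial_x^\alpha\partial_\xi^\beta b\in\Sigma(t^{-|\alpha|})$ for $|\alpha|+|\beta|\le2$. For tame $b,c$, the two remainders in (C2) are $O(t^{-1})$ and $O(t^{-2})$. Call $b$ *slow* if it is tame and
$$b_t,\ b_x,\ b_{x\xi}\in\Sigma(g),\qquad b_{xx}\in\Sigma(g/t).$$
Products and smooth functions of slow symbols are slow.

### 2.2. Smoothing the perturbation

Sum the second differences of $V_k^L$ along the coordinate ray from $x$ on which the largest coordinate of $x$ grows in modulus. This gives
$$\sum_R\sup_{|x|\ge R}\big(|\tilde\partial V_k^L|+|\tilde\partial V_k|\big)<\infty.\tag{2}$$
Let $\tilde V_k\in C^2(\mathbb R^d)$ be the convolution of the sequence $V_k^L$ with the tensor product cubic B-spline. Its derivatives of order at most two are averages of the corresponding differences at nearby points.

Let $a(x,\xi)$ be the Hermitian part of $\sum_k\tilde V_k(x)e^{ik\cdot\xi}$. By (2) and $V=V^*$, the coefficients of $V-a^w$ satisfy the short-range condition in (A).

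Fix an even real $\theta\in C_c^\infty(\mathbb R^d)$ of integral one, and put
$$a^t(x,\xi)=\int a(x-\sqrt t\,u,\xi)\theta(u)\,du.$$
On each region $|x|\ge\varepsilon t$,
$$a^t\text{ is slow},\qquad \partial_\xi^\beta a^t=o(1),\qquad \partial_\xi^\beta(a^t-a)=O(g).\tag{3}$$
Indeed, $a_x=O(g)$ and $a_{xx}=O(g/t)$ there, and further derivatives can be put on the mollifier. The last bound follows from Taylor's formula and the evenness of $\theta$.

### 2.3. The perturbed band

By compactness, each point of $\mathcal R$ lies in open intervals $I\Subset I^1\Subset I^2\Subset I^3\subset\mathcal R$, with $|I|\le1$, such that no $h(\xi)$ has two distinct eigenvalues in $I^3$. Subintervals of $I$ have the same property. So, up to a countable set, $\mathcal R$ is a countable disjoint union of such intervals $I$. Fix one.

Let $\Omega,\Omega^1,\Omega^2$ be the sets of $\xi$ for which $h(\xi)$ has an eigenvalue in $I,I^1,I^2$, respectively. Near $\overline{\Omega^2}$, this eigenvalue $\lambda(\xi)$ and its projection $P(\xi)$ are smooth, and $v=\nabla\lambda\neq0$. Thus $E_{H_0}(I)=(1_\Omega P)(D)$, and $H_0$ is absolutely continuous on $I$.

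Extend $\lambda$ smoothly to $\mathbb T^d$. Choose a smooth $\gamma>0$ on $\mathbb T^d$ equal to $|v|^{-2}$ on $\Omega^2$. With $z=x/t$, put
$$q(z,\xi)=1+\gamma(\xi)\big(|z|^2-2z\cdot v(\xi)\big).$$
Then $q(0,\xi)=1$ for all $\xi$, and $q=|z-v|^2/|v|^2$ on $\Omega^2$. Fix $\varepsilon>0$ such that $|v|\ge16\varepsilon$ on $\Omega^2$, and $\frac12\le q\le2$ for $|z|\le3\varepsilon$.

For $|x|\ge\varepsilon t$ and $\xi\in\Omega^2$, let $\Pi$ be the Riesz projection of $h+a^t$ for a small circle of fixed radius around $\lambda(\xi)$. Either $P$ has rank one or $a^t$ is scalar, so
$$(h+a^t)\Pi=\mu\Pi$$
for a real function $\mu$. By (3), $\Pi$ and $\mu$ are slow, and $\partial_\xi^\beta(\Pi-P)$ and $\partial_\xi^\beta(\mu-\lambda)$ are $o(1)$ for every $\beta$.

We extend $\mu$ by moving its argument. A spatial cutoff would create a term of size $|a|/t$, which need not be integrable. Take a smooth $F_1:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. Take a real $\chi_3\in C_c^\infty(\Omega^2)$ equal to $1$ on $\Omega^1$. Set
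$$X=tv+F_1(q)(x-tv),\qquad \ell=\lambda+\chi_3(\xi)\big(\mu(t,X,\xi)-\lambda\big).$$
On $\Omega^2$ we have $|X|\ge4\varepsilon t$. Also $\partial_t^j\partial_x^\alpha\partial_\xi^\beta X=O(t^{1-j-|\alpha|})$. The chain rule, (C3) and $tg\to0$ give
$$\ell\text{ is slow},\qquad \partial_\xi^\beta(\ell-\lambda)=o(1)\ \ (|\beta|\le2),\qquad \ell=\mu\ \text{ if }q\le\tfrac14,\ \xi\in\Omega^1.\tag{4}$$

## 3. The scalar evolution

Put $\nu(j,k)=1-j+\frac12\max(j+k-2,0)$.

**Lemma 4.** For large $t_0$, the problem
$$\partial_tS=\ell(t,\nabla_\xi S,\xi),\qquad S(t_0,\xi)=t_0\lambda(\xi)\tag{5}$$
has a smooth solution on $[t_0,\infty)\times\mathbb T^d$. The function $Y=\nabla_\xi S$ satisfies $Y_t\in\Sigma(1)$ and $Y_\xi\in\Sigma(t)$. The flow of $\dot\xi=-\ell_x(t,Y,\xi)$ converges in $C^1$ to a diffeomorphism. Uniformly in $\xi$,
$$\partial_t^j\partial_\xi^\beta(S-t\lambda)=o\big(t^{\nu(j,|\beta|)}\big).\tag{6}$$

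*Proof.* Solve $\dot x=\ell_\xi$, $\dot\xi=-\ell_x$ with initial data $(t_0v(\eta),\eta)$. We claim that for $|\beta|=k\ge1$,
$$|\partial_\eta^\beta x|\le Ct^{(k+1)/2},\qquad|\partial_\eta^\beta\xi|\le Ct^{(k-1)/2}.\tag{7}$$
Put $A=\partial_\eta^\beta x$ and $B=\partial_\eta^\beta\xi$. Differentiate the equations, using (4) and (7) for lower orders:
$$|\dot A|\le C\big(g|A|+|B|+t^{(k-1)/2}\big),\qquad |\dot B|\le Cg\big(|A|/t+|B|+t^{(k-1)/2}\big).$$
Let $\bar B(t)=\sup_{s\le t}|B(s)|$. Gronwall's inequality gives $|A|\le Ct(\bar B+t^{(k-1)/2})$. Hence
$$\bar B(t)\le1+C\int_{t_0}^tg(s)\big(\bar B(s)+s^{(k-1)/2}\big)ds,$$
and a second application proves (7).

For $k=1$ the constants do not depend on $t_0$, and $|\dot\xi|+|\partial_\eta\dot\xi|\le Cg$. So for large $t_0$ we have $|\partial_\eta\xi-1|\le\frac12$, and the diffeomorphisms $\eta\mapsto\xi(t,\eta)$ converge in $C^1$.

The method of characteristics now gives $S$, with $Y(t,\xi(t,\eta))=x(t,\eta)$. The bounds on the $\xi$-derivatives of $Y$ follow from (7) by differentiating this identity. Those involving $t$ follow by induction from $Y_t=\ell_\xi+Y_\xi\ell_x$.

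By (4) and (7), $\dot x=v(\xi)+o(1)$ and $\partial_\eta\dot x=\nabla v(\xi)\partial_\eta\xi+o(1)$. Therefore $Y/t\to v$ in $C^1$. For $\varphi=S-t\lambda$ we also have
$$\varphi_t=o(1),\qquad\varphi_{t\xi}=Y_t-v=o(1),\qquad \varphi_{tt}=\ell_t+\ell_x\cdot Y_t\in\Sigma(g).$$
This proves (6) for $j+|\beta|\le2$. In the scaled variables, the second derivatives of $\varphi$ tend to zero and all higher derivatives are bounded. Interpolation on unit boxes gives the remaining cases. ∎

Let $U(t,s)$ be the unitary propagator of $\ell^w$, acting componentwise on $\mathcal H$, and put $U(t)=U(t,t_0)$. It preserves the space $\mathscr S$ of rapidly decreasing sequences, since $\ell^w$ is bounded on every polynomially weighted space, locally uniformly in $t$. Put
$$y=x-Y(t,\xi),\qquad\Lambda=\langle y/\sqrt t\rangle.$$

**Proposition 5.** The operators $e^{iS(t,D)}U(t)$ converge strongly to a unitary operator. If $u\in\mathscr S$ and $b\in\Sigma(\Lambda)$, then $\|b^wU(t)u\|$ is bounded.

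*Proof.* Put $\tilde y=y/\sqrt t$ and $\|u\|_t^2=\|u\|^2+\sum_j\|\tilde y_j^wu\|^2$. For $b\in\Sigma(\Lambda^k)$, write
$$b=b\Lambda^{-2}+\sum_jb_j\tilde y_j,\qquad b_j=b\tilde y_j\Lambda^{-2}\in\Sigma(\Lambda^{k-1}).$$
By (C2), $b_j\tilde y_j$ agrees with both $b_j\#\tilde y_j$ and $\tilde y_j\#b_j$ modulo $\Sigma(\Lambda^{k-1})$. Consequently
$$\|b^wu\|\le C\|u\|_t\quad(k=1),\qquad|\langle u',b^wu\rangle|\le C\|u'\|_t\|u\|_t\quad(k=2).\tag{8}$$

Let $\ell'=\ell_x(t,Y,\xi)$, and let $\ell_1=S_t+\ell'\cdot y$ be the linearization of $\ell$ at $x=Y$. Taylor's formula and (C3) give $\ell-\ell_1\in\Sigma(g\Lambda^2)$.

In momentum space, $\ell_1^w$ is a first-order differential operator. Its propagator from $t_0$ is
$$U_1(t)=e^{-iS(t,D)}C(t)e^{iS(t_0,D)},$$
where $C(t)$ is the unitary change of variables by the flow of Lemma 4. By that lemma, $C(t)$ converges strongly to a unitary operator.

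By (C2), the symbol of $\partial_ty^w+i[\ell^w,y^w]$ is
$$(\ell_\xi+Y_\xi\ell_x)(t,x,\xi)-(\ell_\xi+Y_\xi\ell_x)(t,Y,\xi)$$
modulo $\Sigma(g\sqrt t)$. Indeed, the only nonzero second derivative of $y$ is $y_{\xi\xi}\in\Sigma(t^{3/2})$, and it is paired with $\ell_{xx}\in\Sigma(g/t)$. Since $\ell_{\xi x}+Y_\xi\ell_{xx}\in\Sigma(g)$, the whole symbol lies in $\Sigma(g\sqrt t\Lambda)$. For $\ell_1$ the corresponding symbol is $(\partial_\xi\ell')\cdot y$, which lies in the same class.

Thus solutions in $\mathscr S$ of either evolution satisfy
$$\frac d{dt}\|y^wu(t)\|\le Cg\big(\|y^wu(t)\|+\sqrt t\,\|u(t)\|\big).$$
Gronwall's inequality gives $\|u(t)\|_t\le C\|u(s)\|_s$ for $t\ge s$. With (8), this proves the second assertion.

Differentiating $\langle U(t,s)u,U_1(t,s)u\rangle$ and using (8) now gives
$$\|U(t,s)u-U_1(t,s)u\|^2\le C\|u\|_s^2\int_s^\infty g .$$
Apply this to $u=U(s)u_0$ and to $u=U_1(s)u_0$, with $u_0\in\mathscr S$. It shows that $U_1(t)^*U(t)$ and its adjoint both converge strongly. The first assertion follows. ∎

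## 4. A propagation estimate for $H$

Write $\psi(t)=e^{-itH}\psi$. There is a constant $c_1$ such that
$$1_{\{|x|\ge c_1t\}}\psi(t)\to0\quad\text{for all }\psi\in\mathcal H.\tag{9}$$
To see this, let $c_0=1+\max_j\|[H,x_j]\|$. All iterated commutators of $H$ with $x_j$ are bounded. Differentiating $\|x_j^k\psi(t)\|$ and using induction on $k$ gives
$$\limsup_{t\to\infty} t^{-k}\|x_j^k\psi(t)\|\le c_0^k\|\psi\|\qquad(\psi\in\mathscr S).$$
Chebyshev's inequality with $k\to\infty$, followed by density, gives (9) with $c_1=2c_0\sqrt d$.

Choose $M\ge2$ with $q<M$ for $|z|\le2c_1$. Choose a real $G\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac1{16},M]$. Put
$$F(s)=\int_s^\infty G^2,\qquad B=G(q)^w,\qquad\Phi=F(q)^w.$$

**Lemma 6.** Each $E\in I$ that is not an eigenvalue of $H$ has an open neighbourhood $\Delta\subset I$ such that
$$\int_{t_0}^\infty\|B\psi(t)\|^2\frac{dt}t<\infty\tag{10}$$
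whenever $\psi$ has compact $H$-spectral support in $\Delta$.

*Proof.* Let $\phi$ be $F(q)$ or $G(q)$. It is a scalar, smooth, compactly supported function of $(z,\xi)$, and it is constant at $z=0$. So its Fourier coefficients satisfy $|\phi_l(z)|\le C_N\langle l\rangle^{-N}\min(1,|z|)$ for $l\neq0$. We have
$$[T_k,\phi^w]=t^{-1}(k\cdot\nabla_z\phi)^wT_k+O(t^{-2}),$$
$$[V_k,\phi^w]=\sum_{l\ne0}\big(V_k(x)-V_k(x+l)\big)\,\phi_l\Big(\frac{x+l/2}t\Big)T_l .$$
By (2), the coefficients of the last sum are bounded by
$$C_N\langle l\rangle^{-N}m(|x|)\min(1,\langle x\rangle/t),\tag{11}$$
with $m$ positive, nonincreasing and integrable. In particular $[V_k,B]$, $[T_k,B]$ and $[H,B]$ are $O(1/t)$. Hence $[f(H),B]=O(1/t)$ for $f\in C_c^\infty$.

Let $K$ be multiplication by $\langle x\rangle m(|x|)+\sum_k|V_k(x)|$. This operator is compact. We claim that
$$i[V,\Phi]=t^{-1}BKZ(t)B+O(g),\qquad \sup_t\|Z(t)\|<\infty.$$
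For the terms $V_k[T_k,\Phi]$, use $\nabla_zF(q)=-G(q)^2\nabla_zq$ and commute one factor $B$ to each side.

For the terms $[V_k,\Phi]T_k$, (11) shows that the rows with $|x|>\varepsilon t$ contribute $O(g)$. The other rows give $t^{-1}KZ_1$, where $Z_1$ is uniformly bounded and $Z_11_{\{|x|>2\varepsilon t\}}=O(1/t)$. Since $G(q)=1$ for $|z|\le3\varepsilon$, we have $(1-B)1_{\{|x|\le2\varepsilon t\}}=O(1/t)$. So $B$ can be inserted on both sides, which proves the claim.

Take $\chi\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $\operatorname{supp}G$, and set
$$\kappa=\chi(q)\,(z-\nabla h)\cdot\nabla_zq+1-\chi(q).$$
The claim and (C2) give
$$\partial_t\Phi+i[H,\Phi]=t^{-1}B(\kappa^w+KZ)B+O(g).$$

On $\Omega^1$ we have $P(\nabla h)P=vP$. Hence $P\kappa P=\kappa_0P$ there, where
$$\kappa_0=2q\chi(q)+1-\chi(q)\ge3c$$
everywhere, for some $c>0$. Take a real $f\in C_c^\infty(I^1)$ equal to $1$ on $I$. Writing $\kappa_0-2c$ as a square gives
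$$f(H_0)\kappa^wf(H_0)\ge2cf(H_0)^2-O(1/t).$$

The operator $f(H)-f(H_0)$ is compact, and $E_H(\Delta)\to0$ strongly as $\Delta$ shrinks to $E$. So $\|E_H(\Delta)K\|$ and $\|E_H(\Delta)(1-f(H_0))\|$ tend to zero. For small $\Delta$ and large $t$ it follows that
$$\operatorname{Re}E_H(\Delta)(\kappa^w+KZ)E_H(\Delta)\ge cE_H(\Delta).$$

If $\psi=f_1(H)\psi$ with $f_1\in C_c^\infty(\Delta)$, then $B\psi(t)=f_1(H)B\psi(t)+O(1/t)$. Therefore
$$\frac d{dt}\langle\psi(t),\Phi\psi(t)\rangle\ge \frac ct\|B\psi(t)\|^2-Cg.$$
Since $\Phi$ is uniformly bounded, (10) follows. ∎

## 5. Proof of Theorem 1(a)

**An approximate intertwiner.** Take a smooth real $F_0$ equal to $1$ on $(-\infty,\frac1{16}]$ and $0$ on $[\frac18,\infty)$. Take real $\chi_1,\chi_2\in C_c^\infty(\Omega^1)$ with $\chi_1=1$ on $\Omega$ and $\chi_2=1$ on $\operatorname{supp}\chi_1$. Put
$$\sigma=F_0(q)\chi_1\Pi P,\qquad Q=\sigma^w,\qquad Q_\infty=(\chi_1P)(D).$$
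The symbol $\sigma$ is tame and supported in $|z|\ge4\varepsilon$. In norm, $Q=F_0(q)^wQ_\infty+o(1)$.

The Fourier coefficients of $\sigma$ are $O((\sqrt t/|l|)^N)$, so $1_{\{|x|\le3\varepsilon t\}}Q=O(t^{-N})$ for every $N$. Let $\zeta(z)$ be smooth, equal to $0$ for $|z|\le\varepsilon$ and to $1$ for $|z|\ge2\varepsilon$. By (3) and the short-range bound,
$$HQ=(h+\zeta a^t)^wQ+O(g).$$
By (4), $(h+\zeta a^t)\sigma=\sigma\ell$. Hence (C2) gives
$$R:=\partial_tQ+i(HQ-Q\ell^w)=\Big(\sigma_t+\tfrac12\{h+\zeta a^t,\sigma\}-\tfrac12\{\sigma,\ell\}\Big)^w+O(g).$$
Every term here lies in $\Sigma(g)$, unless its $t$- or $x$-derivative falls on $F_0(q)$. Thus
$$R=t^{-1}r^w+O(g),\qquad r\in\Sigma(1),\quad \operatorname{supp}r\subset\{\tfrac1{16}\le q\le\tfrac18,\ \xi\in\operatorname{supp}\chi_1\}.\tag{12}$$

**Existence.** Since $Y/t\to v$, we have $\Lambda\ge c\sqrt t$ for large $t$ on the set $\{q\ge\frac1{16},\ \xi\in\Omega^1\}$. So $r$ and $(1-F_0(q))\chi_1P$ belong to $\Sigma(t^{-1/2}\Lambda)$. By Proposition 5, for $u\in\mathscr S$ the function $\|RU(t)u\|$ is integrable and $(Q-Q_\infty)U(t)u\to0$.

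Cook's argument and Proposition 5 now show that
$$\tilde W=\operatorname*{s-lim}_{t\to\infty}e^{itH}e^{-iS(t,D)}Q_\infty$$
exists. By (6), $S(t+s)-S(t)\to s\lambda$ for each fixed $s$, so $H\tilde W=\tilde WH_0$. Thus $W=\tilde WE_{H_0}(I)$ maps $\operatorname{Ran}E_{H_0}(I)$ isometrically into $E_H(I)\mathcal H_{ac}(H)$.

**A uniform estimate for $U$.** On the support of $\chi_2G(q)$ we have $(z-\ell_\xi)\cdot\nabla_zq=2q+o(1)$. So for $t\ge t_1$, with $t_1$ large, we can define the real symbol
$$b=\chi_2G(q)\big((z-\ell_\xi)\cdot\nabla_zq\big)^{1/2}.$$
It satisfies $b,b_\xi\in\Sigma(1)$ and $b_x\in\Sigma(1/t)$. By (C2), the Heisenberg derivative of $(\chi_2^2F(q))^w$ with respect to $\ell^w$ is $t^{-1}(b^w)^2+O(g)$. Hence
$$\int_{t_1}^\infty\|b^wU(t)u\|^2\frac{dt}t\le C\|u\|^2\qquad(u\in\mathcal H).\tag{13}$$

**Completeness.** Let $\psi$ be as in Lemma 6. On $\operatorname{supp}r$ we have $G(q)=1$ and $b\ge c>0$. By (C2), $r^w=B(r/b)^wb^w+O(t^{-1/2})$. So (12) gives
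$$\Big|\frac d{dt}\langle\psi(t),QU(t)u\rangle\Big|\le\frac Ct\|B\psi(t)\|\,\|b^wU(t)u\|+Cg\|\psi\|\|u\|.$$
Integrate, apply Cauchy–Schwarz with (10) and (13), and take the supremum over $\|u\|=1$. This shows that $U(t)^*Q^*\psi(t)$ converges in norm. By Proposition 5, $e^{iS(t,D)}Q^*\psi(t)$ converges to some $u_+$.

By (10) there is a sequence $t_j\to\infty$ along which $B\psi(t_j)\to0$. Together with (9), this implies $(1-F_0(q)^w)\psi(t_j)\to0$. It also implies $1_{\{|x|\le\varepsilon t_j\}}\psi(t_j)\to0$, so $\psi(t_j)\to0$ weakly.

Write $\psi=f_1(H)\psi$ with $f_1\in C_c^\infty(I)$. Since $(1-Q_\infty)f_1(H_0)=0$, the operator $(1-Q_\infty)f_1(H)$ is compact. Therefore $(1-Q_\infty)\psi(t_j)\to0$, and then $(1-Q^*)\psi(t_j)\to0$. We conclude that
$$\psi(t_j)=Q_\infty e^{-iS(t_j,D)}u_++o(1).$$
Thus $\psi=\tilde Wu_+$, and so $\psi=E_H(I)\psi=Wu_+$.

The neighbourhoods $\Delta$ cover $I$ except for a countable set. Hence the closed subspace $\operatorname{Ran}W$ contains $E_H(I)\mathcal H_c(H)$, and therefore equals it.

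Summing over the disjoint intervals proves (a) for $t\to+\infty$. For $t\to-\infty$, apply the result to $(-H,-H_0)$, obtaining a phase $\tilde S$, and put $S(t)=\tilde S(-t)$. On the remaining bounded time interval, extend $S$ smoothly. ∎

**Example.** On graphene let $V=\operatorname{diag}(\langle x\rangle^{-\rho},-\langle x\rangle^{-\rho})$ with $\rho>0$. Then $a^t=\operatorname{diag}(m,-m)$ and $\mu=\pm(|\alpha|^2+m^2)^{1/2}$. So on $\Omega$, $\partial_t(S-t\lambda)$ has constant sign and size comparable to $|t|^{-2\rho}$ for large $|t|$. The *unmodified* wave operators therefore exist if and only if $\rho>\frac12$, and they are then complete.

## 6. Proof of Theorem 1(b)

We use the amplitude form of the Calderón–Vaillancourt theorem [CV]. Fix $0\le\delta<1$. If $|\partial_\sigma^j\partial_{u,u'}^kc|\le A\langle\sigma\rangle^{\delta(k-j)}$ up to a sufficiently large fixed order, then the operator with kernel $\int e^{i(u-u')\sigma}c(u,u',\sigma)\,d\sigma$ has norm at most $CA$ on $L^2(\mathbb R)$.

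**Lemma 7.** There are $N_0$ and $\varepsilon_0>0$ with the following property. Let $\phi(\tau,E)$ be real and smooth, and vanish for $E$ outside an interval of length at most one. Suppose that
$$|\partial_\tau^j\partial_E^k\phi|\le C_{jk}\langle\tau\rangle^{\nu(j,k)},\qquad C_{jk}\le\varepsilon_0\ \text{ for }j+k\le N_0 .$$
Then the operator $\mathcal Tf(E)=(2\pi)^{-1/2}\int e^{-i\tau E-i\phi(\tau,E)}f(\tau)\,d\tau$ satisfies $\|\mathcal T^*\mathcal T-1\|\le\frac12$ and $\|\mathcal T\mathcal T^*-1\|\le\frac12$.

*Proof.* Where $\langle\tau\rangle\asymp R$, all derivatives of $\phi$ of orders $2$ to $N_0$ in the variables $(\tau/\sqrt R,\sqrt RE)$ are $O(\varepsilon_0)$.

In the kernel of $\mathcal T^*\mathcal T$, substitute
$$\zeta=E+\int_0^1\phi_\tau(\tau'+s(\tau-\tau'),E)\,ds .$$
The kernel of $\mathcal T^*\mathcal T-1$ becomes $(2\pi)^{-1}\int e^{i(\tau-\tau')\zeta}c\,d\zeta$, where $c=\partial E/\partial\zeta-1$ is supported in an interval of length at most one. With $R=\max(\langle\tau\rangle,\langle\tau'\rangle)$, we have $|\partial_\zeta^kc|\le C\varepsilon_0R^{k/2}$.

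Split $c$ smoothly into two parts. On the first, $|\tau-\tau'|\ge\langle\tau\rangle/4$, and hence $|\tau-\tau'|\ge R/5$. Integration by parts bounds its kernel by $C\varepsilon_0R^{-2}$, which gives Hilbert–Schmidt norm $O(\varepsilon_0)$.

On the second, $|\tau-\tau'|\le\langle\tau\rangle/2$, and $|\partial_{\tau,\tau'}^j\partial_\zeta^kc|\le C\varepsilon_0R^{(k-j)/2}$. Decompose dyadically in $\tau$, rescale by $\sqrt R$, and apply [CV] with $\delta=0$. The pieces have norm $O(\varepsilon_0)$ and boundedly overlapping supports in both variables. Hence $\|\mathcal T^*\mathcal T-1\|\le C\varepsilon_0$.

In the kernel of $\mathcal T\mathcal T^*$, substitute
$$\sigma=\tau+\int_0^1\phi_E(\tau,E'+s(E-E'))\,ds .$$
Then $\langle\sigma\rangle\asymp\langle\tau\rangle$. The operator $\mathcal T\mathcal T^*-1$ has phase $-(E-E')\sigma$ and amplitude $c'=\partial\tau/\partial\sigma-1$, with $|\partial_\sigma^j\partial_{E,E'}^kc'|\le C\varepsilon_0\langle\sigma\rangle^{(k-j)/2}$. Apply [CV] with $\delta=\frac12$, and take $\varepsilon_0$ small. ∎

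Fix one interval $I$. The flow of $v/|v|^2$ identifies $\Omega$ with $I\times\mathcal F$, where $\mathcal F$ is a compact level set of $\lambda|_\Omega$. Absorb the Jacobian and choose a measurable orthonormal frame of $\operatorname{Ran}P$. This identifies $\operatorname{Ran}E_{H_0}(I)$ with a direct integral, over $\omega\in\mathcal F$, of copies of $L^2(I,dE)$. In this representation, $H_0$ is multiplication by $E$, and $S(t,D)$ is multiplication by $tE+\varphi(t,E,\omega)$. The function $\varphi$ satisfies (6) as $|t|\to\infty$.

Let $\{\vartheta_i\}\subset C_c^\infty(I)$ be a locally finite partition of unity. Let $\theta_0$ be smooth and real, equal to $0$ for $|\tau|\le1$ and to $1$ for $|\tau|\ge2$. Set
$$\phi(\tau,E,\omega)=\sum_{i\ge1}\vartheta_i(E)\,\theta_0(\tau/R_i)\,\varphi(\tau,E,\omega).$$
By (6) and Leibniz's rule, we can choose $R_i\to\infty$ so that the $i$-th term has constants $C_{jk}\le2^{-i}\varepsilon_0$ for $j+k\le N_0+i$, uniformly in $\omega$. Then Lemma 7 applies to $\phi$. For each fixed $E\in I$, we have $\phi=\varphi$ when $|\tau|$ is large.

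In each fibre define
$$J_If(E)=\frac1{\sqrt{2\pi}}\int e^{-i\tau E-i\phi(\tau,E,\omega)}\check f(\tau)\,d\tau,\qquad \check f(\tau)=\frac1{\sqrt{2\pi}}\int e^{i\tau E}f(E)\,dE.\tag{14}$$
By Lemma 7, $J_I$ and its inverse have norm at most $\sqrt2$ on $L^2(\mathbb R)$. Since $J_If=f$ outside $I$, both preserve $L^2(I)$.

For $f\in C_c^\infty(I)$,
$$\big|J_I(e^{-it\,\cdot}f)(E)-e^{-itE-i\phi(t,E,\omega)}f(E)\big|\le\int\big|e^{-i\phi(t+\tau,E,\omega)}-e^{-i\phi(t,E,\omega)}\big|\,|\check f(\tau)|\,d\tau .$$
Because $\varphi_t\to0$, the right side tends to zero boundedly for each $E\in I$ as $|t|\to\infty$. Dominated convergence and density give
$$\big(J_Ie^{-itH_0}-e^{-iS(t,D)}\big)E_{H_0}(I)\to0\quad\text{strongly}.$$
Let $J$ be the direct sum of the $J_{I_j}$ and the identity on $\operatorname{Ran}E_{H_0}(\mathbb R\setminus\mathcal R)$. This proves (b). ∎

## 7. The counterexamples

Notation introduced in §§2–6 is not used in this section.

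**Lemma 8.** Suppose $(T-c)e^{-itH}\psi\to0$ for a nontrivial lattice translation $T$ and a constant $c$ with $|c|=1$. Then $\psi\in\mathcal H_c(H)$, and $\psi$ is orthogonal to the range of every modified wave operator $W$.

*Proof.* The operator $T-c$ is normal and has dense range. So $e^{-itH}\psi\to0$ weakly, and $\psi$ is orthogonal to all eigenvectors. Moreover, for every $u$,
$$\langle\psi,W(T-c)u\rangle=\lim_{t\to\infty}\langle(T-c)^*e^{-itH}\psi,U_0(t)u\rangle=0.\qquad∎$$

### 7.1. Proof of Theorem 2

Put $s=x_1+x_2$, $r=x_1-x_2$ and $\xi=(k+\eta,k-\eta)$, so that $x\cdot\xi=ks+\eta r$. The upper band is
$$p=(1+4\cos k\cos\eta+4\cos^2\eta)^{1/2},$$
which is even in $\eta$. Let $E(k)=p(k,0)$, $v=E'$ and $m=p_{\eta\eta}(k,0)$. At $k_0=-\pi/2$ we have $v=2/\sqrt5$, $m=-4/\sqrt5$ and $E''\neq0$.

Near $k_0$ we have $v^2+8m<0$. So the equation $m\beta^2-v\beta-2=0$ has a smooth root $\beta(k)$ with $\operatorname{Im}\beta>0$ and $\operatorname{Re}\beta=v/(2m)$.

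Choose a smooth vector function $e(\xi)$ with $he=pe$, supported near $(k_0,k_0)$, and of unit length on a smaller neighbourhood. Modify $p$ away from $\operatorname{supp}e$ to make it smooth.

Take smooth real cutoffs $\chi$ and $\theta$. Here $\chi$ has compact support and equals $1$ near $0$, while $\theta=0$ for $s\le1$ and $\theta=1$ for $s\ge2$. Define
$$V=-\theta(s)\frac{r^2}{s^2}\chi\Big(\frac r{s^{1/2+\varepsilon}}\Big),\qquad w_k=\theta(s)\,s^{-m\beta/(2v)}e^{i\beta r^2/(2s)}.$$
The potential has the stated bounds. With $D=-i\partial$, direct differentiation gives, for $s\ge2$,
$$\Big(vD_s+\frac m2D_r^2-\frac{r^2}{s^2}\Big)w_k=0,\qquad|w_k|=s^{-1/4}e^{-\operatorname{Im}\beta\,r^2/(2s)}.$$

Let $N=\langle s\rangle^{-1/4}\big\langle r/\langle s\rangle^{1/2}\big\rangle^{-2}$, so that $\sup_s\sum_rN^2<\infty$. In the bound $|w_k|\le CN$, each $\partial_s$ gains $s^{-1}$, each $\partial_r$ gains $s^{-1/2}$, and each $\partial_k$ loses a logarithm. Taylor expansion to second order in the convolution $p(D)$ therefore gives
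$$(p(D)+V-E(k))(e^{iks}w_k)=e^{iks}\rho_k,\qquad|\partial_k^j\rho_k|\le C_j\langle s\rangle^{-5/4}N .$$

Let
$$f(t)=\int\phi(k)e^{i(ks-tE(k))}w_k\,dk,$$
where $\phi$ is smooth, is supported close to $k_0$, and has $\phi(k_0)\neq0$.

When $s/t$ lies outside a small neighbourhood of $v(\operatorname{supp}\phi)$, integration by parts gives rapid decay in $t+|s|$. Inside that neighbourhood, stationary phase gives a factor $t^{-1/2}$. It also gives $|f|\ge ct^{-3/4}$ when $|r|\le\sqrt t$ and $s/t$ is close to $v(k_0)$. Hence, for large $t$,
$$\|f(t)\|\ge c,\qquad\|(p(D)+V-i\partial_t)f\|=O(t^{-5/4}),\qquad\|\langle x\rangle^{-3/2+\varepsilon}f\|=O(t^{-3/2+\varepsilon}\log t).$$
The same Taylor argument shows that $(T_{(1,-1)}-1)f$ and $(|e|^2(D)-1)f$ tend to zero.

The operator $[V,e(D)]\langle x\rangle^{3/2-\varepsilon}$ is bounded. So $\|(H-i\partial_t)e(D)f\|$ is integrable, and $\psi=\lim e^{itH}e(D)f(t)$ exists and is nonzero. Lemma 8 applies with $T=T_{(1,-1)}$ and $c=1$. ∎

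### 7.2. Proof of Theorem 3

The new states travel along the third axis. In the transverse variables they stay in a slowly spreading zero mode of a Dirac operator.

**A zero mode and its corrector.** For $y\in\mathbb R^2$ put $z=y_1+iy_2$ and $\varrho=|z|^2$. Define
$$\sigma\cdot D=\begin{pmatrix}0&-2i\partial_z\\-2i\partial_{\bar z}&0\end{pmatrix},\qquad\mathcal D=\sigma\cdot D-\frac6{1+\varrho},\qquad\Psi[F,G]=\frac1{(1+\varrho)^3}\begin{pmatrix}z^2F(\varrho)\\ iz^3G(\varrho)\end{pmatrix}.$$
Differentiation gives
$$\mathcal D\Psi[F,G]=\Psi\Big[2\varrho G'+\frac{6(G-F)}{1+\varrho},\ -2F'-\frac{6(G-F)}{1+\varrho}\Big].$$
Put
$$\psi_0=\Psi[1,1],\qquad\psi_1=\Psi\big[-3\log(1+\varrho)-\tfrac\varrho2,\ -3\log(1+\varrho)+\tfrac12\big].$$
Then
$$\mathcal D\psi_0=0,\qquad\mathcal D\psi_1=\Psi\Big[3-\frac{6\varrho}{1+\varrho},\ 4-\frac{6\varrho}{1+\varrho}\Big]=(1+y\cdot\nabla)\psi_0,\tag{15}$$
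and $|\partial^\beta\psi_j|\le C_\beta\langle y\rangle^{-2-|\beta|}$. Zero modes of this Lorentzian well are known from [DSP].

**The potential.** Let $s=x_3$, and let $X\in\mathbb R^2$ be linear transverse coordinates, specified below. Put
$$L(s)=\frac{\langle s\rangle}{\log^2(2+s^2)},\qquad V_0=-\frac{6L}{L^2+|X|^2},\qquad V=V_0\,\chi(X/\langle s\rangle),$$
where $\chi\in C_c^\infty(\mathbb R^2)$ is real and equals $1$ on the unit disc.

We have $|L^{(j)}|\le C_jL\langle s\rangle^{-j}$ and $|\partial^\beta V|\le C_\beta L^{-1-|\beta|}$. On $\operatorname{supp}V$ we have $\langle x\rangle\asymp\langle s\rangle$. This gives the bounds stated in the theorem.

The function
$$\epsilon(s)=\frac{L}{\langle s\rangle^2}=\frac1{\langle s\rangle\log^2(2+s^2)}$$
is integrable, and $|V-V_0|+L^{-2}\le C\epsilon(s)$.

Put $A=L^{-1}\psi_0(X/L)$ and $B=L'L^{-1}\psi_1(X/L)$. By (15),
$$(\sigma\cdot D_X+V_0)A=0,\qquad(\sigma\cdot D_X+V_0)B=-\partial_sA.\tag{16}$$
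Moreover,
$$|\partial_s^j\partial_X^\beta A|+\frac{\langle s\rangle}L|\partial_s^j\partial_X^\beta B|\le C\langle s\rangle^{-j}L^{-|\beta|}\cdot L^{-1}\langle X/L\rangle^{-2}.\tag{17}$$
The last factor is uniformly bounded in $L^2(\mathbb R^2)$, and in $\ell^2$ of any fixed lattice.

**Graphite.** Let $K=(2\pi/3,-2\pi/3)$ and $\omega=e^{2\pi i/3}$. Then
$$\alpha(K+\eta)=\zeta_1+i\zeta_2+O(|\eta|^2),\qquad\zeta_1+i\zeta_2=-i(\omega\eta_1+\bar\omega\eta_2).$$
The real linear map $\eta\mapsto\zeta$ is invertible. For $x'=(x_1,x_2)$, define $X$ by $X\cdot\zeta=x'\cdot\eta$. After conjugation by $e^{iK\cdot x'}$, the graphene operator acts on smooth functions as $\sigma\cdot D_X$, up to an error bounded by second derivatives at nearby points.

Let $H_1\phi(s)=-\phi(s+1)-\phi(s-1)$ on $\ell^2(\mathbb Z)$, and put $\delta\phi(s)=\phi(s+1)-\phi(s-1)$. Define
$$\mathcal J\phi=e^{iK\cdot x'}(A\phi-B\,\delta\phi).$$
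In $(H\mathcal J-\mathcal JH_1)\phi$, the longitudinal hopping contributes $-(\partial_sA)\delta\phi$. By (16), the transverse operator contributes $+(\partial_sA)\delta\phi$, and the two cancel.

The remaining terms are bounded by $\partial_s^2A$, $\partial_sB$, $\partial_X^2A$, $\partial_X^2B$, $(V-V_0)A$ and $(V-V_0)B$ at nearby points, times translates of $\phi$. By (17),
$$\|(H\mathcal J-\mathcal JH_1)\phi\|\le C\|\epsilon\phi\|.\tag{18}$$

**The continuous operator.** We use the following result of Fefferman and Weinstein [FW1, §§4–5; FW2]. There are smooth real honeycomb potentials $Q$ on $\mathbb R^2$, periodic for a triangular lattice, together with a quasimomentum $K$ and an energy $E_*$, having these two properties:

- The kernel of $\mathcal L=-\Delta+Q-E_*$ on $K$-quasiperiodic functions has an orthonormal basis $\Phi_1,\Phi_2$.
- The Hermitian matrix $\langle\Phi_a,2\zeta\cdot D\Phi_b\rangle$ has zero diagonal, and one off-diagonal entry equals $c(\zeta_1+i\zeta_2)$ with $c\ne0$.

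This is the Dirac point assumed in the theorem. After relabelling, a change of phase and a dilation, the matrix is $\sigma\cdot\zeta$. We take $X=(x_1,x_2)$.

By the Fredholm alternative there are smooth quasiperiodic functions $\Phi_{bj}$ with
$$\mathcal L\Phi_{bj}=-2D_j\Phi_b+\sum_a(\sigma_j)_{ab}\Phi_a.$$
For a $\mathbb C^2$-valued function $F$ put
$$\mathcal EF=\sum_bF_b\Phi_b+\sum_{b,j}(D_jF_b)\Phi_{bj}.$$
The product rule gives
$$(\mathcal L+V_0)\mathcal EF=\sum_a\big((\sigma\cdot D_X+V_0)F\big)_a\Phi_a+O\big(|V_0||\partial_XF|+|\partial_X^2F|+|\partial_X^3F|\big).$$

Let $H_1=E_*-\partial_s^2$ on $L^2(\mathbb R)$, and define
$$\mathcal J\phi=(\mathcal EA)\phi-2(\mathcal EB)\phi'.$$
In $(H\mathcal J-\mathcal JH_1)\phi$, the term $-2\sum_a(\partial_sA_a)\Phi_a\phi'$ again cancels by (16). By (17), we obtain (18) with right side $C\sum_{j\le2}\|\epsilon\phi^{(j)}\|$.

**Conclusion in both cases.** Let $\hat\phi$ be smooth and compactly supported away from the critical points of the symbol of $H_1$. Such $\phi$ are dense. In a region $|s|\le ct$, the function $\phi_t=e^{-itH_1}\phi$ is $O(t^{-N})$ for every $N$; in the continuous case so are its derivatives. By (18) and the integrability of $\epsilon$, the limit
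$$\Omega\phi=\lim_{t\to\infty}e^{itH}\mathcal J\phi_t$$
exists.

As $|s|\to\infty$, the transverse norm of $A$ tends to a constant $c_*>0$, by Riemann sums. The same holds for $\mathcal EA$, by averaging over period cells. The transverse norms of $B$ and $\mathcal EB$ tend to zero.

Hence $\Omega/c_*$ extends to an isometry, and $e^{itH}\Omega=\Omega e^{itH_1}$. Its range reduces $H$, and there $H$ is unitarily equivalent to $H_1$. This operator is purely absolutely continuous with spectrum $\mathcal C$.

Finally, let $T$ be translation by a nonzero transverse lattice vector $e$. By (17), applying $T-e^{iK\cdot e}$ to $\mathcal J\phi_t$ gains a factor $L(s)^{-1}$. Thus
$$(T-e^{iK\cdot e})e^{-itH}\Omega\phi\to0.$$
By Lemma 8, $\operatorname{Ran}\Omega$ is orthogonal to the range of every modified wave operator. ∎
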